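\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dmax}{d_{\mathsf{max}}}
\newcommand{\ain}{\alpha_{\mathsf{in}}}
\newcommand{\aout}{\alpha_{\mathsf{out}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\f}{\mathbf{F}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Proof for Greedy Spectral $k$-Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One way to cluster a graph is to embed it in $\mathbb{R}^k$ by the first $k$
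eigenvectors of its Laplacian and then to remove, $k$ times, the most populous
ball of a fixed radius. Dey, Peng, Rossi and Sidiropoulos proved that the result
is close to any $k$-partition whose clusters have large internal conductance.

We give a short, self-contained proof of their theorem. A single test direction
shows that the cluster centers are far apart, with no matrix perturbation
theory. A single chain of inequalities then counts the correctly clustered
vertices. For the same algorithm and the same radius, the proof also lowers the
factor $k^5\dmax^3$ in the error bound to $k^3\dmax^2$, where $\dmax$ bounds the
degrees, and it needs no gap assumption.
\end{abstract}

\section{Introduction}

A spectral clustering algorithm turns the vertices of a graph into points, using
a few eigenvectors as coordinates, and then groups the points geometrically. The
second step can be very simple. Dey, Peng, Rossi and Sidiropoulos~\cite{DPRS}
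showed that it is enough to pick $k$ balls greedily: whenever the graph has a
good enough partition into $k$ clusters, the balls recover it up to a small
symmetric difference. In this paper we prove their theorem again, by an argument
whose every step takes a few lines.

\paragraph*{Measuring partition quality}
Let $G=(V,E)$ be an undirected, unweighted graph with $n$ vertices, all of degree
between $1$ and $\dmax$. For a graph $H$ and a nonempty $S\subseteq V(H)$, let
$\vol_H(S)=\sum_{u\in S}\deg_H(u)$, and let $\partial_H S$ be the set of edges of
$H$ with exactly one end in $S$. The \emph{conductance} of $S$ in $H$ is
$\phi_H(S)=|\partial_H S|/\vol_H(S)$, taken to be $0$ if $\vol_H(S)=0$.

A cluster $A\subseteq V$ has \emph{external conductance} $\phi_G(A)$. With
$H=G[A]$, its \emph{internal conductance} is the minimum of $\phi_H(S)$ over the
nonempty $S\subseteq A$ with $\vol_H(S)\le\vol_H(A)/2$, and is $1$ if
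$|A|=1$.\footnote{One may instead read the constraint as
$\vol_G(S)\le\vol_G(A)/2$. Some side of every cut of $H$ satisfies it, so the
resulting minimum is no larger than ours, and our results hold under that
reading too.} Following~\cite{OT,DPRS}, a partition $\cA=\{A_1,\dots,A_k\}$ of $V$
is \emph{$(\ain,\aout)$-strong} if each $A_j$ has internal conductance at least
$\ain$ and external conductance at most $\aout$.

\paragraph*{Our contribution}
We keep the plan of~\cite{DPRS}: the embedded clusters concentrate around
centers, the centers are separated, and therefore the greedy choice succeeds.
The first step is a direct consequence of Cheeger's inequality, here as there.
The other two make up most of the original proof, and we shorten both.

\begin{itemize}
\item \emph{Separation.} The original proof compares the spectra of three Gram
matrices, using two perturbation estimates and Weyl's inequality. We look along
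one direction, orthogonal to all centers but one. If two centers were close, the
whole embedding would be thin in that direction, and orthonormality of the
eigenvectors forbids this.

\item \emph{The greedy choice.} The original proof bounds four kinds of error
separately, coming from clusters that are touched by a ball, clusters that are
not, balls that touch no new cluster, and leftover vertices. We count the
\emph{correct} vertices instead. After renumbering the clusters, this is the one
computation~\eqref{eq:chain}.
\end{itemize}

The shorter argument also gives a better bound (Theorem~\ref{thm:main}). Its only
ingredient beyond elementary linear algebra is Cheeger's inequality, whose
standard proof is included.

\paragraph*{Related work}
The closest work is~\cite{DPRS}, which contains the only earlier proof of the
theorem that we know. Besides the overall plan, we take from it the two
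observations (a) and (b) in Section~\ref{sec:clustering}, and the idea of pairing
a cluster with the first ball that touches it. Lemma~\ref{lem:conc} is its
concentration lemma, which rests on a lemma of Czumaj, Peng and
Sohler~\cite{CPS}, with a factor $\dmax$ saved.

Peng, Sun and Zanetti~\cite{PSZ}, Kolev and Mehlhorn~\cite{KM}, and Macgregor and
Sun~\cite{MS} analyze $k$-means on the same embedding, assuming that the
$(k+1)$-st eigenvalue is large compared with the external conductance. They too
prove that the centers are separated. For instance, \cite[Section~4.1]{MS} does
so by estimating the lengths of the centers and the angles between them. Those
bounds are finer than ours, since they adapt to the cluster volumes. We need only
a uniform bound, and for this a dimension count of the kind used in the
Courant--Fischer theorem suffices.

Greedy removal of balls is also analyzed by Gao, Ma, Zhang and Zhou~\cite{GMZZ}
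for the stochastic block model, and a related procedure by Zhou and
Amini~\cite{ZA}. Both works assume clusters of comparable sizes, which we cannot
do here. Comparing the total size of the greedy balls with the total size of the
true clusters is a known device. It occurs in~\cite{GMZZ}, and earlier in the
work of Charikar, Khuller, Mount and Narasimhan~\cite{CKMN} on $k$-center with
outliers.

\paragraph*{Outline}
Section~\ref{sec:greedy} recalls the algorithm and states the theorem.
Section~\ref{sec:concentration} proves concentration.
Section~\ref{sec:clustering} proves separation and then the theorem. Cheeger's
inequality is proved in Appendix~\ref{app:cheeger}.

\section{Greedy \texorpdfstring{$k$}{k}-Clustering}\label{sec:greedy}

Let $\mathbf{A}$ and $\mathbf{D}$ be the adjacency and degree matrices of $G$.
Let $0=\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of the normalized
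Laplacian $\mathcal{L}=\mathbf{I}-\mathbf{D}^{-1/2}\mathbf{A}\mathbf{D}^{-1/2}$,
with orthonormal eigenvectors $\vv_1,\dots,\vv_n$. The spectral embedding is
\[
  \f(u)=\deg(u)^{-1/2}\bigl(\vv_1(u),\dots,\vv_k(u)\bigr)\in\mathbb{R}^k .
\]
All norms are Euclidean. We use two properties of $\f$:
\begin{align}
  \sum_{\{u,v\}\in E}\norm{\f(u)-\f(v)}^2 &\le k\lambda_k, \label{eq:energy}\\
  \sum_{u\in V}\ip{\f(u)}{\y}^2 &\ge \frac{1}{\dmax}
  \qquad\text{for every unit vector }\y\in\mathbb{R}^k. \label{eq:spread}
\end{align}
The first holds because the $i$th coordinate contributes
$\ip{\vv_i}{\mathcal{L}\vv_i}=\lambda_i$ to the sum. The second holds because
$\sum_u\deg(u)\ip{\f(u)}{\y}^2=\norm{\sum_i y_i\vv_i}^2=1$.

Figure~\ref{fig:algorithm} gives the algorithm of~\cite{DPRS}, with its radius
$R$ left as a parameter. The choice made there is
\[
  R_0=\frac{1}{36k\dmax\sqrt n}.
\]
The sets $P_1,\dots,P_k$ are called \emph{groups}. They are pairwise disjoint.

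\begin{figure}[ht]
\centering
\begin{tabular}{l}
\toprule
\textbf{Algorithm: Greedy Spectral $k$-Clustering}\\
\textbf{Input:} a graph $G$, an integer $k$, a radius $R>0$\\
\textbf{Output:} a partition $\cC=\{C_1,\dots,C_k\}$ of $V$\\
\midrule
Compute $\f$, and set $V_0=V$.\\
For $t=1,\dots,k$:\\
\qquad among the sets $\{w\in V_{t-1}:\norm{\f(w)-\f(u)}\le 2R\}$ with $u\in V_{t-1}$,\\
\qquad let $P_t$ be a largest one, and let $u_t$ be the corresponding $u$;\\
\qquad set $V_t=V_{t-1}\setminus P_t$.\\
Let $C_t$ be $P_t$ together with the $w\in V_k$ whose nearest chosen center is $\f(u_t)$.\\
\bottomrule
\end{tabular}
\caption{The algorithm of~\cite{DPRS}. Ties may be broken in any way. If
$V_{t-1}$ is empty, then $P_t$ is empty and no center is chosen in round $t$.}
\label{fig:algorithm}
\end{figure}

\paragraph*{A distance on $k$-partitions}
The error is measured by
$|\cA\sd\cC|=\min_\sigma\sum_{t=1}^k|A_{\sigma(t)}\sd C_t|$, where $\sigma$ runs
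over the permutations of $\{1,\dots,k\}$. Since both families partition $V$,
\begin{equation}\label{eq:distance}
  |\cA\sd\cC| = 2n-2\max_\sigma\sum_{t=1}^k|A_{\sigma(t)}\cap C_t| .
\end{equation}

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
Let $\cA$ be an $(\ain,\aout)$-strong $k$-partition of $G$ with $\ain>0$, and let
$0<R\le 1/(7\sqrt{\dmax n})$. Then the output $\cC$ of the algorithm in
Figure~\ref{fig:algorithm} satisfies
\[
  |\cA\sd\cC|\le\frac{12\,k\lambda_k}{\ain^2R^2}.
\]
In particular, for $R=R_0$,
\[
  |\cA\sd\cC|=O\!\left(\frac{\lambda_k\,\dmax^2\,k^3\,n}{\ain^2}\right).
\]
\end{theorem}

The main theorem of~\cite{DPRS} (Theorem~2.1 there) takes $R=R_0$, assumes
$\ain>10(k\dmax)^{3/2}\sqrt{\lambda_k}$, and concludes that
$|\cA\sd\cC|=O(\lambda_k\dmax^3k^5n/\ain^2)$. It is therefore contained in
Theorem~\ref{thm:main}. With the largest radius that we allow, the bound improves
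further to $588\,\lambda_k\dmax kn/\ain^2$.

\section{Spectral Concentration}\label{sec:concentration}

From now on $\cA$ and $R$ are as in Theorem~\ref{thm:main}, and
\[
  W=\frac{2k\lambda_k}{\ain^2}.
\]
We first show that each cluster is embedded near one point, its \emph{center}.

\begin{lemma}\label{lem:conc}
There are points $\pp_1,\dots,\pp_k\in\mathbb{R}^k$ such that, writing
$\pp(u)=\pp_j$ for $u\in A_j$,
\[
  \sum_{u\in V}\norm{\f(u)-\pp(u)}^2\le W .
\]
\end{lemma}

The tool is Cheeger's inequality in the following form (see~\cite{Chung}, or
Appendix~\ref{app:cheeger}).

\begin{lemma}[Cheeger's inequality]\label{lem:cheeger}
Let $A\subseteq V$ have internal conductance at least $\alpha>0$, and let
$H=G[A]$. For every $f:A\to\mathbb{R}$ there is a $c\in\mathbb{R}$ with
\[
  \sum_{u\in A}(f(u)-c)^2\le\frac{2}{\alpha^2}\sum_{\{u,v\}\in E(H)}(f(u)-f(v))^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
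Apply Lemma~\ref{lem:cheeger} to the $i$th coordinate of $\f$ on $A_j$, and take
the resulting $c$ as the $i$th coordinate of $\pp_j$. Add these inequalities over
all $i$ and $j$. Each edge of $G$ lies inside at most one cluster, so
by~\eqref{eq:energy} the right-hand sides total at most $W$.
\end{proof}

\section{From Concentration to Clustering}\label{sec:clustering}

We next show that the centers are far apart, unless $W$ is so large that the
theorem is trivial.

\begin{lemma}\label{lem:sep}
If $W<nR^2$, then $\norm{\pp_i-\pp_j}>6R$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Suppose that $\norm{\pp_i-\pp_j}\le 6R$ for some $i\neq j$. Choose a unit vector
$\y\in\mathbb{R}^k$ orthogonal to the $k-1$ centers $\pp_\ell$ with $\ell\ne i$.
For the remaining center, $|\ip{\pp_i}{\y}|=|\ip{\pp_i-\pp_j}{\y}|\le 6R$. Hence
$|\ip{\f(u)}{\y}|\le 6R+\norm{\f(u)-\pp(u)}$ for every vertex $u$.
By~\eqref{eq:spread}, the triangle inequality in $\mathbb{R}^V$, and
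Lemma~\ref{lem:conc},
\[
  \frac{1}{\sqrt{\dmax}}
  \le\Bigl(\sum_{u\in V}\ip{\f(u)}{\y}^2\Bigr)^{1/2}
  \le 6R\sqrt n+\sqrt W<7R\sqrt n .
\]
This contradicts $R\le 1/(7\sqrt{\dmax n})$.
\end{proof}

It remains to count the vertices that the algorithm places correctly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We must show that $|\cA\sd\cC|\le 6W/R^2$. Since $|\cA\sd\cC|\le 2n$, we may
assume $W<nR^2$. Let $B=\{u:\norm{\f(u)-\pp(u)}>R\}$ and $b=|B|$. By
Lemma~\ref{lem:conc}, $b\le W/R^2$. Call $K_j=A_j\setminus B$ the \emph{core} of
$A_j$. The geometry enters through two observations.
\begin{enumerate}
\item[(a)] \emph{A group meets at most one core.} If it met $K_i$ and $K_j$ with
$i\ne j$, then $\norm{\pp_i-\pp_j}\le R+4R+R$, contrary to Lemma~\ref{lem:sep}.
\item[(b)] \emph{If $K_j\subseteq V_{t-1}$, then $|P_t|\ge|K_j|$.} Indeed, any
$u\in K_j$ is a candidate in round $t$, and all of $K_j$ is embedded within
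distance $2R$ of $\f(u)$.
\end{enumerate}

Now renumber the clusters. If the core of a cluster meets some group, give the
cluster the index of the first such group. By (a), no index is given twice. Let
$I$ be the set of indices given in this way, and hand the other indices to the
other clusters arbitrarily. For every $t$, the core $K_t$ now avoids
$P_1,\dots,P_{t-1}$. Thus we have, by (b), by (a), and by the definition of $I$
respectively,
\[
  \text{(i)}\ \ |P_t|\ge|K_t|\ \text{ for all }t,\qquad
  \text{(ii)}\ \ P_t\subseteq K_t\cup B\ \text{ for }t\in I,\qquad
  \text{(iii)}\ \ \bigcup_{t=1}^kP_t\subseteq B\cup\bigcup_{t\in I}K_t .
\]
Because the groups are disjoint, it follows that
\begin{equation}\label{eq:chain}
  \sum_{t\in I}|K_t\cap P_t|
  \overset{\text{(ii)}}{\ge}\sum_{t\in I}|P_t|-b
  \overset{\text{(i)}}{\ge}\sum_{t\in I}|K_t|-b
  \overset{\text{(iii)}}{\ge}\sum_{t=1}^k|P_t|-2b
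  \overset{\text{(i)}}{\ge}\sum_{t=1}^k|K_t|-2b
  =n-3b .
\end{equation}
Finally $K_t\cap P_t\subseteq A_t\cap C_t$, so~\eqref{eq:distance} gives
$|\cA\sd\cC|\le 6b\le 6W/R^2$.
\end{proof}

\section{Conclusion}

The guarantee for greedy spectral clustering comes down to Cheeger's inequality,
one test direction, and the count~\eqref{eq:chain}. The proof never uses the rule
that assigns the leftover vertices. It also uses the eigenvectors only
through~\eqref{eq:energy} and~\eqref{eq:spread}. It therefore applies to any $k$
orthonormal vectors with Rayleigh quotients at most $\lambda$, such as
approximate eigenvectors, with $\lambda$ in place of $\lambda_k$. We have not
determined whether the factor $k\dmax$ that remains at the largest radius is
necessary.

\appendix

\section{Missing Proof from Section~\ref{sec:concentration}}\label{app:cheeger}

The following is the classical level-set argument.

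\begin{proof}[Proof of Lemma~\ref{lem:cheeger}]
The case $|A|=1$ is trivial. Otherwise $\alpha>0$ implies $\deg_H(u)\ge1$ for all
$u\in A$. Let $c$ be a median of $f$ with respect to the weights $\deg_H$, and
subtract it from $f$. Then each of $\{f>0\}$ and $\{f<0\}$ has volume at most
$\vol_H(A)/2$. Put
\[
  N=\sum_{u\in A}\deg_H(u)f(u)^2,\qquad
  Q=\sum_{\{u,v\}\in E(H)}(f(u)-f(v))^2,\qquad h=f\,|f| .
\]
Let $S_s=\{h>s\}$ for $s>0$ and $S_s=\{h<s\}$ for $s<0$. These sets have at most
half the volume, so $\alpha\,\vol_H(S_s)\le|\partial_HS_s|$. A vertex $u$ lies in
$S_s$ for a set of $s$ of measure $f(u)^2$, and an edge $\{u,v\}$ lies in
$\partial_HS_s$ for a set of $s$ of measure $|h(u)-h(v)|$. Integrating over $s$
gives
\[
  \alpha N\le\sum_{\{u,v\}\in E(H)}|h(u)-h(v)|
  \le\sum_{\{u,v\}\in E(H)}|f(u)-f(v)|\,\bigl(|f(u)|+|f(v)|\bigr)
  \le\sqrt{Q}\,\sqrt{2N},
\]
where the last step is the Cauchy--Schwarz inequality. Hence
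$\sum_{u\in A}f(u)^2\le N\le 2Q/\alpha^2$.
\end{proof}

\end{document}
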